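# The Membership Problem in Thompson's Group F: Subgroups without Dendritic Sections

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper is about the **membership problem** for finitely generated subgroups of Thompson's group $F$. It is an open question whether this problem is decidable for every such subgroup.

We attach to a subgroup a family of minimal actions on the line, called **sections**. Each section is **locally moving**, **simplicial** or **dendritic**. We prove that membership is decidable whenever no section is dendritic. This covers all solvable subgroups, as well as groups in which copies of $F$ and infinite towers of wreath products are nested inside one another or joined in fibre products. The dendritic case remains open.

## 0. Introduction

Thompson's group $F$ is known for its good algorithmic behaviour, but little is known about membership in its subgroups. A finitely generated $H\le F$ has decidable membership problem exactly when its distortion function is recursive. Whether this always happens is a question that goes back to Guba and Sapir; see [GuS, GS1]. Mihailova's construction of undecidable instances [M] is not available, because $F$ has no non-abelian free subgroups.

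Positive answers are known for special families. Bleak, Brough and Hermiller treated solvable subgroups generated by one-bump functions [BBH]. Golan and Sapir treated **closed** subgroups, which are those containing all of their piecewise combinations, and proved that the finitely generated ones are undistorted [GS1, G1, GS2]. Recently Golan showed that all copies of $F$ are undistorted [G2]. In general, however, the behaviour of an element in one place constrains its behaviour in another, and already $\mathbb Z\wr\mathbb Z\le F$ has subgroups with polynomial distortion of every degree [DO].

Let $O$ be an open interval. Suppose that the stabilizer of $O$ in $H$ has a perfect minimal closed invariant set in $O$. Collapsing the gaps of this set produces a group $B$ that acts faithfully and minimally on $\mathbb R$. When $B$ is finitely generated, we call it a **section** of $H$. Let $B_c$ be its subgroup of compactly supported elements. We say that $B$ is:

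- **locally moving** if, for each open interval $V$, the elements supported in $V$ have no common fixed point in $V$;
- **simplicial** if $B_c$ does not act minimally;
- **dendritic** otherwise.

This refines the alternative between locally moving and laminar actions of Brum, Matte Bon, Rivas and Triestino [BMRT]. The model for the first kind is $F$ itself. The models for the second kind are infinite towers of wreath products, such as those in [Br, Bl].

> **Main Theorem.** If a finitely generated subgroup $H\le F$ has no dendritic section, then membership in $H$ is decidable. In particular, the distortion function of $H$ is recursive.

> **Corollary.** Membership is decidable for the following finitely generated subgroups $H\le F$:
> 1. those with no infinite simple subquotient, and in particular all solvable ones;
> 2. subdirect products of disjointly supported groups without dendritic sections, for example of solvable groups and of the groups $F_{[a,b]}$ with $a,b$ dyadic.

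We do not settle the general question. We expect dendritic sections to occur, for instance in groups that fix an end of a dendrite and slide branch points along its arcs, and our method does not treat them. Moreover, our algorithm uses a finite amount of information about $H$, and we do not claim that this can be computed from a generating set.

### Structure of this paper

Section 1 enlarges $F$ by labels, which are needed for the induction. Section 2 shows that inequivalent parts of an action constrain each other only through small quotients. Section 3 provides the quantity on which we induct. Sections 4, 5 and 6 treat the three cases of the inductive step.

## 1. Background

Maps compose from right to left, $[a,b]=aba^{-1}b^{-1}$, and longer commutators are left-normed. We call a subgroup **recursive** if membership in it is decidable. An algorithm may contain any finite amount of information about a fixed group. Elements that are known to exist are found by exhaustive search.

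### 1.1 Labelled Maps

Let $\mathcal F$ be the group of compactly supported increasing piecewise-linear homeomorphisms of $\mathbb R$ with slopes in $2^{\mathbb Z}$ and finitely many breakpoints, all rational. As in [G2], clearing odd denominators shows that a rational affine map conjugates any finitely generated subgroup of $\mathcal F$ into $F$. We may also make finitely many given rational points dyadic.

Let $Q$ be a finitely generated group with solvable word problem, and let $\mathcal W=\mathcal W(Q)=Q\wr_{\mathbb Q}\mathcal F$. An element $g\in\mathcal W$ consists of a map $\bar g\in\mathcal F$ and finitely many non-trivial **labels** $g_y\in Q$ at rational points. It acts on $\mathbb R\times Q$ by $(y,q)\mapsto(\bar gy,g_yq)$.

Supports, restrictions and agreement on a set always take labels into account. Fixed points refer to $\bar g$ only. A **bump** of $g$ is a component of the set of points moved by $\bar g$. An **orbital** of a group is a component of the set of points that it moves. The **singular points** of $g$ are its breakpoints and its labelled points, and $g$ is **regular** on a set that contains none of them.

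An element that fixes an irrational point is trivial near it. Hence the restriction of $g$ to an invariant finite union of intervals, extended by the identity, belongs to $\mathcal W$.

### 1.2 Tame and Admissible Groups

**Definition 1.1.** A group is **tame** if it is finitely generated and recursively presented, its derived subgroup is nilpotent, and it satisfies the maximal condition on normal subgroups.

Finitely generated metabelian groups are tame [H].

**Lemma 1.2.** *Quotients of tame groups are tame, and tame groups have solvable word problem.*

*Proof.* Normal subgroups of a tame group $T$ are finitely normally generated, which gives the first claim. For the second we induct on the nilpotency class of $T'$, the abelian case being clear. The last non-trivial term $Z$ of the lower central series of $T'$ is a finitely generated $\mathbb Z[T/T']$-module, so it has solvable word problem. By induction we can decide whether a word lies in $Z$. If it does, we search for an expression of it in the module generators. ∎

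**Definition 1.3.** A finitely generated $G\le\mathcal W$ is **admissible** if $\bar G$ has no dendritic section and each group $Q_y=\{g_y : g\in G,\ gy=y\}$ is tame and recursive in $Q$.

The Main Theorem is the case $Q=1$ of the following statement.

**Theorem 1.4.** *Admissible groups are recursive in $\mathcal W$.*

### 1.3 Known Results

**(K1)** Let $H\le F$ be finitely generated. It is decidable whether $f\in F$ agrees with elements of $H$ on the intervals of some finite subdivision [G1, GS2].

**(K2)** It is decidable whether two rational points lie in the same orbit of a finitely generated subgroup of $\mathcal F$. After rescaling, this is reachability in a finite prefix rewriting system on binary words, which is decidable [Bü].

**(K3)** Finitely generated subgroups of finitely generated metabelian groups are recursive [R].

**(K4)** Suppose that a group acts on an open interval, preserving the order and without fixed points, and that some compact set meets every orbit. Then there is a minimal closed invariant set. It is either a discrete orbit, or it is perfect and contained in every non-empty closed invariant set. If an action is minimal and has a non-trivial compactly supported element, then every compact set can be moved into every open interval. See [BMRT] for these standard facts.

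**(K5)** Suppose that a group has a faithful locally moving action on $\mathbb R$. Then each faithful minimal action of it with a non-trivial compactly supported element is conjugate to that action, possibly reversing the orientation [BMRT, Corollary 4.1.2].

## 2. Orbitals and Splitting

In this section $G$ is any subgroup of an admissible group, not necessarily finitely generated. We say that $d$ **displaces** a set $C$ if $dC\cap C=\emptyset$. If $a$ and $b$ are supported in such a set, then the double commutator trick [E] gives

$$[[a,d],b]=[a,b].\tag{1}$$

**Lemma 2.1.** *Suppose that a group acts without fixed points on each of finitely many open intervals, preserving the order. Then each compact subset of their union is displaced by some element.*

*Consequently, let $P$ be a group of (labelled) maps of this union and let $K$ be its compactly supported subgroup. A normal subgroup of $P$ without fixed points contains $K'$.*

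*Proof.* We induct on the number of intervals, and may assume that $C$ meets each of them in an interval. Choose $f$ that moves the last part $C_k$ entirely to its right. Choose $n$ that displaces $C\cup fC$ in all the other intervals. Since $n$ is increasing, $nC_k\cap fC_k$ and $nfC_k\cap C_k$ cannot both be non-empty. So $f^{-1}n$ or $nf$ displaces $C$. The second claim follows from (1). ∎

An orbital $I$ of $G$ is **flat** if every element has slope $1$ at both ends of $I$. Otherwise some element has no fixed point near one end, so (K4) applies and gives a minimal set $\Lambda$. Let $D_I$ be the pointwise stabilizer of $\Lambda$. There are two possibilities.

- If $\Lambda$ is discrete, we call $I$ **cyclic**. Then $G/D_I\cong\mathbb Z$, and $D_I$ consists of the elements with a fixed point in $I$.
- If $\Lambda$ is perfect, we call $I$ **proximal**. Collapsing gaps gives a faithful minimal action of the **top group** $G/D_I$ on $\mathbb R$.

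In both cases, a normal subgroup that is not contained in $D_I$ has no fixed point in $I$. Also, elements of $G'$ have compact support in every orbital.

**Lemma 2.2.** *Let $B$ be the top group of a proximal orbital and let $S=B_c'$. Every open interval $V$ supports iterated wreath products of $\mathbb Z$ of every length in $B$. Thus the subgroup $S_V$ of elements of $S$ supported in $V$ is not solvable. Every non-trivial normal subgroup of $B$ contains $S$ and has trivial centralizer. Proper quotients of $B$ are metabelian.*

*Proof.* If $B$ were abelian, it would act freely. Elements with slope $1$ at the left end would then act trivially, so $B$ would be cyclic and not minimal. Hence $1\ne B'\le B_c$.

It follows that $B_c$ has no fixed point. Repeated displacement builds the wreath products, and (K4) moves them into $V$. Lemma 2.1 shows that non-trivial normal subgroups contain $S$. An element that displaces $V$ does not centralize $S_V$. Finally, $B''\le S$. ∎

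**Definition 2.3.** Two non-flat orbitals $I$ and $O$ are **equivalent** if $D_I=D_O$. A **class** is the union of the orbitals in an equivalence class.

A class has finitely many components, since an element outside $D_I$ has a bump in each of them.

**Lemma 2.4.** *Let $I$ be a non-flat orbital.*

*(a) Suppose that $I$ is proximal. Let $O$ be an orbital not equivalent to $I$, or a fixed point of $G$. Then some element outside $D_I$ is trivial on $O$.*

*(b) Suppose that $I$ is cyclic. Let $O$ be a flat or cyclic orbital not equivalent to $I$, and let $C\subset O$ be compact. Then some element outside $D_I$ is trivial on $C$.*

*Proof.* (b) Some element outside $D_I$ has compact support in $O$. This is clear if $O$ is flat, and in the cyclic case we take an element of $D_O\setminus D_I$. Now conjugate its support off $C$.

(a) Otherwise $B=G/D_I$ is a quotient of $G|_O$. If $O$ is a point this is impossible, since $G|_O$ is solvable.

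Suppose that $O$ is flat. Then each finitely generated subgroup of $G|_O$, and hence of $B$, commutes with one of its conjugates. Choose $f\in B$ that pushes all points near one end of $\mathbb R$ towards that end, and choose $1\ne k\in S$ supported among these points. A conjugate of $f$ has no fixed point near that end, so it does not commute with $f^nkf^{-n}$ for large $n$. This is a contradiction.

Suppose that $O$ is not flat. Call the points and the gaps of its minimal set **cells**. The group $D_O$ preserves each cell, and each element of $D_O|_O$ is supported in finitely many cells. Assume that $D_O$ has non-trivial image in $B$, so that this image contains $S$. For some finite set $Y$ of cells, the elements of $D_O|_O$ supported in $Y$ have non-trivial image $E$. The group $E$ is normalized by $S$, so by (1) it contains $S_V'$ for some bounded interval $V$.

Choose $h_1,\dots,h_n\in G$, with $n>|Y|$, such that the sets $h_iY$ are pairwise disjoint. By (K4), choose $g_0$ that moves every $h_iV$ into $V$. Some $g=g_0h_i$ satisfies $gY\cap Y=\emptyset$. Then $E$ commutes with $gEg^{-1}$. Both contain $S_{gV}'$, which is therefore abelian. This contradicts Lemma 2.2.

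So $B$ is a quotient of $G/D_O$. The latter is $\mathbb Z$, or else all its proper quotients are metabelian. Hence $D_O=D_I$, a contradiction. ∎

The next result is the key to the whole argument. It is in the spirit of the nilpotent quotients of subdirect products found in [BHMS].

**Proposition 2.5.** *Let $U$ be a class, let $P=G|_U$, and let $R\trianglelefteq P$ consist of the elements of $G$ supported in $U$. Then $A/(A\cap R)$ is tame for every finitely generated $A\le P$. If $U$ is proximal, then $P''\le R$.*

*Proof.* Write $D$ for the group $D_I$ of the orbitals of $U$, and $K$ for the compactly supported subgroup of $P$.

Suppose first that $U$ is proximal, and take $a\notin D$. Outside $U$, the element $a$ is non-trivial on finitely many orbitals and fixed points of $G$. If $O$ is one of them, Lemmas 2.4(a) and 2.2 give an element $n$ that is trivial on $O$ and satisfies $[a,n]\notin D$. Repeating this shows that $R\not\le D$. By Lemma 2.1, $R\ge K'\ge P''$. So $A/(A\cap R)$ is metabelian.

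Now suppose that $U$ is cyclic, so that $K=D|_U$. Let $a,b\in D$ and $s\notin D$. For large $n$, the support of $s^nbs^{-n}$ in $U$ misses that of $a$. Thus replacing $b$ by $[b,s^n]$ does not change $[a,b]|_U$. We draw two conclusions.

- Either entry of such a commutator may be replaced by an element of $G'$.
- Let $O$ be a flat or cyclic orbital outside $U$. Applying the replacement once more, with $s$ given by Lemma 2.4(b), we may assume that the entry is also trivial on $O$.

Let $a_1,a_2\in K$. Then $[a_1,a_2]=e|_U$ for some $e\in G''$. By the proximal case, we may modify $e$ so that it is trivial on all proximal classes. Outside $U$ it is then non-trivial on finitely many flat or cyclic orbitals and finitely many fixed points $y$. One commutator removes each of these orbitals. Boundedly many commutators with elements of $G'$ remove the labels, because each $Q_y'$ is nilpotent. Hence there is a $k=k(a_1,a_2)$ such that

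$$[a_1,a_2,b_1,\dots,b_k]\in R\quad\text{for all } b_1,\dots,b_k\in K.\tag{2}$$

The group $A_0=A\cap K$ is generated by the conjugates of a finite set under the powers of some $t\in A$ that generates $A/A_0$. Elements of $K$ preserve cells. So in each weight there are only finitely many non-trivial commutators of these generators, up to conjugation by $t$.

Therefore the lower central factors of $A_0$ are finitely generated $\mathbb Z[t^{\pm1}]$-modules, and (2) gives $\gamma_c(A_0)\le R$ for some $c$. The group $A/\gamma_c(A_0)$ is recursively presented and has the maximal condition on normal subgroups. Hence it is tame, and so is its quotient $A/(A\cap R)$. ∎

## 3. Finiteness Lemmas

From here on $G$ is admissible, with a fixed finite symmetric generating set.

### 3.1 Blocks

A **block** is a non-empty finite union $\Phi$ of intervals, possibly degenerate, such that its closure lies in the union of the orbitals and its $G$-translates are pairwise equal or disjoint. We denote its stabilizer by $G_\Phi$.

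**Lemma 3.1.** *If $\Phi$ is a block, then $G_\Phi|_\Phi$ is admissible.*

*Proof.* Consider the Schreier graph on the translates of $\Phi$. Call an edge regular if the generator is regular on the corresponding translate. Only finitely many edges are not regular, and closed paths of regular edges act trivially. So $G_\Phi|_\Phi$ is a quotient of the fundamental group of the finite graph obtained by collapsing the regular components. Points and intervals in $\Phi$ have the same stabilizers in $G$ and in $G_\Phi$, which gives the other conditions. ∎

### 3.2 Rank

The following invariant is similar to the number of edges of the core, which Golan uses for closed subgroups [G3]. A **grid** is the image of the family of closed standard dyadic intervals under an increasing rational affine map.

**Definition 3.2.** Let $I$ be an orbital. Fix a grid and a closed invariant set $C\subseteq I$ that contains all the endpoints of bumps lying in $I$. Two grid intervals $u,u'\subset I$ that meet $C$ are **similar** if the increasing affine map $u\to u'$ sends $C\cap u$ onto $C\cap u'$ and agrees on $C\cap u$ with an element of $\bar G$.

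The grid and $C$ form a **coding** if there are finitely many similarity classes. An **edge** of the coding is a class together with one of its two halves that meets $C$. The **rank** of $I$ is the least number of edges of a coding.

**Lemma 3.3.** *(a) Suppose that $\bar G\le F$, and let $C$ be the closure in $I$ of the set of endpoints of bumps. There is a finite set of standard intervals such that every standard interval whose interior meets $C$ is mapped affinely onto one of them by an element of $G$. The standard grid and $C$ form a coding.*

*(b) If $\Phi$ is a block and $O\subset I$ is an orbital of $G_\Phi|_\Phi$, then $O$ has smaller rank than $I$.*

*Proof.* (a) Choose $m$ such that the generators map standard intervals of length at most $2^{-m}$ affinely onto standard intervals. Suppose that no element maps $u$ affinely onto a standard interval of length greater than $2^{-m}$. Then all elements of $G$ are affine on $u$, with bounded slope. So no bump has an endpoint in $u$ from which it enters $u$, and $C\cap u\subseteq\partial u$. This proves the first claim.

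If $x\in C\cap u$ for such a $u$, then the small standard intervals on the other side of $x$ cannot be of the same kind. So $x$ lies in one of finitely many orbits. The class of $u$ is determined by the orbit of $x$ and by which endpoints of $u$ lie in $C$: if both do, then $u$ is a gap of $C$.

(b) Take a coding of $I$, and use the same grid and $C\cap O$ for $O$. An element that maps a point of $O$ into $O$ belongs to $G_\Phi$. So the classes and edges of $O$ are among those of $I$. An endpoint $a$ of $O$ lies in $C$, and no translate of $a$ lies in $O$. So the class of a grid interval containing $a$ is lost. ∎

### 3.3 Short Loops

The proof of the next lemma is the triangulation argument of Muller and Schupp [MS].

**Lemma 3.4.** *Suppose that $\bar G\le F$. There is a finite set $E\subset G$ with the following properties.*

*(a) The stabilizer of an irrational point is generated by elements that are conjugate in $G$ to elements of $E$.*

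*(b) Let $y$ be dyadic and let $Z\subset Gy$ be finite. Then $G_y$ is generated by a finite set together with elements $g^{-1}eg$ such that $e\in E$ fixes $gy$ and $gy\notin Z$.*

*Proof.* Choose $m$ such that each generator acts on binary words of length at least $m$ by replacing their first $m$ digits, and changes their length by at most $m$. Consider paths of such words. Choose $c\ge2$ such that any two words of length at most $3m$ that are joined by a path are joined by one of length at most $c$. Let $E$ be the ball of radius $3c$ in $G$.

Let $\ell\ge m$. Consider a path whose words have length at least $\ell$ and whose ends have length at most $\ell+2m$. Its words share their last $\ell-m$ digits, so its ends are joined by a path of length at most $c$. We claim that the two paths differ by closed paths of length at most $3c$ based at words of length at least $\ell$.

We induct on the length of the path, paths of length at most $2$ being clear. If an interior word has length at most $\ell+2m$, we split the path there. Otherwise we remove its first and last edges and replace $\ell$ by $\ell+2m$. In both cases we reach a path of length at most $2c$, which proves the claim.

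An element that fixes an irrational point gives a closed path at a long prefix of that point. Applying the claim at a shortest word of this path proves (a).

For (b), write dyadic points as words ending in $1$, and take $\ell>m$ larger than the lengths of the words of $y$ and $Z$. The claim shortens each excursion above length $\ell$, and so it pushes every loop into a fixed finite subgraph. ∎

## 4. The Induction

We prove Theorem 1.4 by induction on the largest rank $\rho(G)$ of an orbital, with $\rho(G)=-1$ if there are none. **From now on we assume it for all admissible groups of smaller $\rho$, over any label group.**

### 4.1 Sweeping

The **pieces** of a group are its classes and its fixed points that carry labels. The following procedure is akin to the reduction of group codes [FT]. Shift-invariant subgroups also appear in the recent solution of the membership problem for the lampshuffler group [BD].

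**Lemma 4.1.** *Let $H$ be a recursively enumerable subgroup of an admissible group, with no flat orbitals. Suppose that its restrictions $H_i$ to its pieces $V_i$ are admissible and recursive. Suppose also that there are finitely many pieces, or that $i$ ranges over $\mathbb Z$ and some $t\in\mathcal W$ normalizes $H$ with $tV_i=V_{i+p}$ for a fixed $p\geq1$. Then membership in $H$ is decidable for elements supported in a given finite union of pieces.*

*Proof.* Let $E_{i,n}$ consist of the restrictions to $V_i$ of the elements of $H$ supported in $V_i\cup\dots\cup V_{i+n}$. These groups are normal in $H_i$ and increase with $n$. The quotient $H_i/E_{i,0}$ is tame, by Proposition 2.5 for a class and by admissibility for a point. So the $E_{i,n}$ are recursive, and there are finitely many of them up to conjugation by $t$.

Let $g$ be supported in $V_i\cup\dots\cup V_{i+n}$. We reject it unless $g|_{V_i}\in E_{i,n}$. Otherwise we find an $h\in H$ that witnesses this, and continue with $h^{-1}g$, which is trivial on $V_i$. ∎

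The group $G$ has finitely many pieces and no flat orbitals. By Lemma 4.1, **we may assume that $G$ is supported on a single class $X=I_1\cup\dots\cup I_r$.**

We reject an input $g$ unless it is supported in $X$ and its slopes at the ends of the $I_i$ are those of a single element of $G$. After multiplying by the inverse of that element, we may assume that $g$ has compact support in $X$.

### 4.2 Cyclic Classes

**Proposition 4.2.** *If $X$ is cyclic, then $G$ is recursive.*

*Proof.* Let $D=D_{I_1}$, and let $t$ generate $G/D$. Every cell is a block with stabilizer $D$. By Lemma 3.1, the group $D$ has no flat orbitals, and its pieces form finitely many $\langle t\rangle$-orbits. Each piece is itself a block with stabilizer $D$. So the restrictions of $D$ to its pieces are recursive, by Lemma 3.3(b) and induction.

The support of $g$ meets finitely many pieces, and we can list them. We reject $g$ unless they cover its support. Since $g\in G$ if and only if $g\in D$, Lemma 4.1 concludes the proof. ∎

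### 4.3 Local Tests

Now let $X$ be proximal. By admissibility, the top group $B$ of $I_1$ is locally moving or simplicial. We may assume that $\bar G\le F$. By (K1), we either reject $g$ or find $h_1,\dots,h_k\in G$ such that $\bar g=\bar h_j$ on the $j$-th interval of a subdivision.

Let $\mathcal S$ be the union of the orbits of the singular points of the generators. It contains the singular points of all elements of $G$, and it is recursive by (K2). Whenever we meet an element that belongs to $G$ if $g$ does, we reject $g$ unless its singular points lie in $\mathcal S$.

**Lemma 4.3.** *Let $\Phi$ be a block and let $\chi\colon G_\Phi\to\mathbb Z^d$ be a homomorphism. Then $\mathcal S\cap\Phi$ is recursive. Moreover, there is an algorithm that, given $f\in\mathcal W$ and $n\in\mathbb Z^d$, returns either "no" or some $k\in G_\Phi$ with $\chi(k)=n$. If $f\in G_\Phi$ and $\chi(f)=n$, then it returns an element $k$ that agrees with $f$ on $\Phi$.*

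*Proof.* The set $\mathcal S\cap\Phi$ is a finite union of orbits of the finitely generated group $G_\Phi|_\Phi$, so (K2) applies.

Record $\chi$ as a label at a new fixed point. The group of pairs $(h|_\Phi,\chi(h))$ is then admissible with smaller $\rho$, so it is recursive. The support $\Sigma$ of $G_\Phi|_\Phi$ is a finite union of rational points and intervals with rational endpoints. We test whether $f$ preserves $\Sigma$ and $(f|_\Sigma,n)$ belongs to this group. If so, we lift a word for it to $G_\Phi$. ∎

## 5. Locally Moving Classes

Suppose that $B$ is locally moving. By (K5) there is an equivariant map $\pi\colon X\to\mathbb R$ that is continuous, monotone and surjective on each $I_i$. Its fibres are blocks.

Let $L$ be the group of elements of $\mathcal W$ supported in $X$ that agree with elements of $G$ over the members of some finite cover of $\mathbb R$ by open intervals.

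**Lemma 5.1.** *The group $L$ is finitely generated, and $L''\le G$.*

*Proof.* Choose $z_0\in\mathbb R$ whose fibre contains no rational point. If $z\in Gz_0$ and $h\in G_z$, then $h$ is trivial over a neighbourhood of $z$. Define its **half** $h^z\in L$ to be $h$ over $(z,\infty)$ and the identity elsewhere.

An element of $L$ agrees with some $f_0,\dots,f_n\in G$ over consecutive intervals, whose overlaps contain points $z_1<\dots<z_n$ of $Gz_0$. It is then equal to

$$f_0\,(f_0^{-1}f_1)^{z_1}\cdots(f_{n-1}^{-1}f_n)^{z_n}.$$

The map $h\mapsto h^z$ is a homomorphism that is compatible with conjugation, and each element has finitely many halves. By Lemma 3.4(a), the group $L$ is generated by $G$ and the halves of elements of $E$.

Let $K$ be the compactly supported subgroup of $G$. We show that $K'$ is normal in $L$. Lemma 2.1 then gives $L''\le K'$.

Consider a half $h^z$, where $h$ is trivial over $(z-\varepsilon,z+\varepsilon)$. Let $N_-$ and $N_+$ consist of the elements of $K'$ supported over $(-\infty,z+\varepsilon)$ and $(z-\varepsilon,\infty)$, respectively. The half centralizes $N_-$ and conjugates $N_+$ as $h$ does. So it suffices to prove that $K'=\langle N_-,N_+\rangle$. For this it is enough to move any $a\le z-\varepsilon$ beyond $z-\varepsilon$ by an element of $N_-$, since we can then conjugate any element of $K'$ into $N_+$.

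Since $B$ is locally moving, there are $x,x'\in B$ with compact support in $(-\infty,z)$ such that $x(a)>z-\varepsilon$ and $x'$ displaces $\operatorname{supp}(x)\cup\{a\}$. Then $[x,x'](a)=x(a)$.

Lift $x$ and $x'$ to $K$. Over $(z,\infty)$, each lift is supported in finitely many fibres. Conjugating the lift of $x'$ by a lift of an element of $B$ supported in $(z,\infty)$, we make these two finite sets disjoint. The commutator of the lifts then lies in $N_-$. ∎

**Proposition 5.2.** *If $B$ is locally moving, then $G$ is recursive.*

*Proof.* By Lemma 5.1 and (K3), the group $G$ is recursive in $L$. So we only need to reject $g$ or write it as a word in the generators of $L$.

Let $y$ be a singular point of some $h_i^{-1}g$. Write $y=a\beta$, where $a\in G$ and $\beta$ is a singular point of a generator, and choose $j$ with $h_jy=gy$. Let $\Phi$ be the fibre containing $\beta$, and let $\chi$ record the logarithms of the slopes just outside the rational endpoints of its components.

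We apply Lemma 4.3 to $f=a^{-1}h_j^{-1}ga$ and its vector of slopes. If $g\in G$, we obtain $k$ such that $k^{-1}f$ is trivial near $\Phi$. So we reject $g$ unless we obtain $k$ such that $k^{-1}f$ is regular on $\Phi$ and trivial near $\beta$.

The elements $h_jaka^{-1}$ found in this way, together with $h_1,\dots,h_k$, form a finite set $\mathcal H\subset G$. For each fibre there is an $h\in\mathcal H$ such that $h^{-1}g$ is regular on the fibre and trivial near one of its components. If it can always be chosen trivial near all components, then $g\in L$ by compactness.

Otherwise we can certify that $g\notin G$, as follows. Take an element of $K$ with non-trivial image in $B$, and let $z$ be the infimum of the support of this image. In each $I_i$, some point $p_i$ of the minimal set over $z$ is the endpoint of a bump, so it is rational. An element of $G$ that fixes one entry of a tuple in the orbit of $(p_1,\dots,p_r)$ fixes all of its entries. These tuples lie over a dense subset of $\mathbb R$.

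Now suppose that $h^{-1}g$ is trivial near one component of a fibre and is a non-trivial affine map near another. Then it fixes one entry of some tuple in this orbit and moves another, so $g\notin G$.

We search in parallel for a word for $g$ in $L$ and for such a tuple. One of the two searches ends. ∎

## 6. Simplicial Classes

Suppose now that $B$ is simplicial. We will organize $X$ into a tree of self-similar nodes, and then decide membership from the bottom of the tree upwards.

### 6.1 The Tree

The group $B_c$ has no fixed point and has a proper non-empty closed invariant set. Let $J_0$ be a gap of this set. The $B_c$-conjugates of the elements supported in $J_0$ generate a non-trivial normal subgroup $N$ of $B_c$ with bounded orbitals. Let $J$ be one of these orbitals. We call its $B$-translates **vertices**.

Suppose that a vertex $v'$ contains an endpoint of a vertex $v$. The conjugate of $N$ that has $v'$ as an orbital contains an element moving this endpoint. This element lies in $B_c$, so it displaces $v$, and it fixes the endpoints of $v'$. Hence $\bar v\subset v'$. Thus *distinct vertices are disjoint, or one contains the closure of the other.* By (K4), each compact set lies in a vertex.

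Suppose that $g\in B$ preserves a vertex $v$ and that $hv\supset v$. Then $ghv=[g,h]hv$ is a $B_c$-translate of $hv$ that meets $hv$, so it equals $hv$. It follows that $g$ fixes points arbitrarily close to both ends, so $g\in B_c$.

An element of $G$ with slope $1$ at the left end of $I_1$ fixes an endpoint of a large vertex, and so it preserves that vertex. Hence this slope defines an epimorphism $\lambda\colon G\to\mathbb Z$ whose kernel $K$ is the preimage of $B_c$.

Choose $t$ with $\lambda(t)=1$. If $v$ is a large vertex, then $tv$ meets $v$. After changing the sign of $\lambda$ if necessary, we have $\bar v\subset tv$. Fix such a $v$, and let the **level** of $gv$ be $\lambda(g)$. The vertices now form a tree with the following properties:

- $K$ is transitive on each level, and vertices of the same level are disjoint;
- each vertex has one parent, and the ancestors $t^nv$ exhaust $\mathbb R$;
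- the kernel $N_n\le G$ of the action on level $n$ has no fixed point in any vertex of that level;
- $G_v$ is transitive on the infinite set of children of $v$.

Let $O_w\subset I_1$ be the preimage of a vertex $w$. It is an orbital of $G_w$.

**Lemma 6.1.** *The orbital $O_v$ of $G_v$ is not flat, and its left endpoint $a$ is rational.*

*Proof.* Consider the small standard intervals $u=[l,l']$ with $l\le a<l'$. Their interiors meet the minimal set of $I_1$, which lies in the set $C$ of Lemma 3.3(a). So some $g\in G$ maps one of them affinely onto a smaller one. For each such $u$, the interval $O_v$ is the largest $O_w$ that contains $l'$ and has its left endpoint in $u$. Hence $g$ preserves $O_v$, and it fixes $a$ with slope different from $1$. ∎

We rescale so that $a$ is dyadic. Note that $G_v$ is the stabilizer of $a$.

### 6.2 Nodes

The **node** $U_w$ is the class of $O_w$ for the group $G_w$. Let $R_w$ consist of the elements of $G$ supported in $U_w$, and let $D_w$ be the group $D_{O_w}$ for $G_w$.

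**Lemma 6.2.** *Nodes of the same level are disjoint. The node of a vertex contains the closures of the nodes of its children. The nodes $t^nU_v$ exhaust $X$.*

*Proof.* Let $v$ and $w$ have level $0$. The group $N_0$ is normal in $G_v$ and is not contained in $D_v$. So the components of $U_v$, and likewise those of $U_w$, are orbitals of $N_0$. Suppose that the two nodes share a component $O$.

If $O_v$ is cyclic, then $N_0\cap D_v=N_0\cap D_w$, since both consist of the elements of $N_0$ with a fixed point in $O$. This equality defines a $K$-invariant equivalence relation on the level. Its classes are finite, since elements have finitely many bumps. As $K$ is transitive and preserves the order, the classes are singletons.

If $O_v$ is proximal, then $N_0\cap R_v\not\le D_v$ by Proposition 2.5 and Lemma 2.2. So this group has no fixed point in $O$, and hence it is not contained in $D_w$. It is therefore non-trivial on every component of $U_w$, which gives $U_w\subseteq U_v$. By symmetry the two nodes are equal. An element taking $v$ to $w$ then preserves each of their finitely many components, so $v=w$.

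Next let $w$ be a child of $v$. A component $O$ of $U_w$ lies in an orbital $\tilde O$ of $G_v$. By the first claim, an element of $G_v$ displaces $O$ if and only if it displaces $O_w$, and otherwise it preserves both. In particular $\bar O\subset\tilde O$.

Suppose that $\tilde O$ is not equivalent to $O_v$. If one of them is proximal, then by Lemma 2.4(a) the kernel of the action on the other has no fixed point in it. So this kernel moves exactly one of $O$ and $O_w$. If neither is proximal, Lemma 2.4(b) gives an element that is trivial on $O$ and moves $O_w$. Both conclusions are impossible, so $\bar O\subset U_v$.

Finally, $\bigcup_n t^nU_v$ is $G$-invariant and has finitely many components, so it is a union of orbitals of $G$. By Lemma 2.2, the vertex $v$ supports a finitely generated subgroup of $B$ whose derived subgroup is not nilpotent. By Proposition 2.5, it follows that $R_v$ has non-trivial image in $B$. So $R_v$ is non-trivial on every $I_i$, and $U_v$ meets all of them. ∎

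An element of $K$ preserves $t^nU_v$ for all large $n$, so it has compact support in $X$. Hence it is supported in a node. Write

$$U=U_v,\qquad R=R_v,\qquad P=G_v|_U.$$

After conjugating by a power of $t$, we may assume that the input $g$ is supported in $U$. Then $g\in G$ if and only if $g\in R$.

### 6.3 Atoms

Let $E$ be as in Lemma 3.4, and let $e\in E\cap K$. The vertices $w$ that are fixed by $e$ and satisfy $e|_{U_w}\ne1$ form a subtree. Each bump and each labelled point of $e$ lies either inside or outside such a node $U_w$, and there are finitely many of them. So, with finitely many exceptions, each such $w$ is of one of two kinds:

- $e$ is supported in the node of a child of $w$;
- $w$ lies on one of finitely many descending rays, along which $e|_{U_w}$ is a constant element $\alpha$.

We call these finitely many pairs of an element $\alpha$ and a ray **types**. An **atom** of type $\alpha$ and **index** $n\ge0$ at a vertex $w$ is an element $h\alpha h^{-1}$, where $h\in G$ takes the $n$-th vertex of the ray to $w$.

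Such an atom agrees with $heh^{-1}\in G_w$ on the node that lies $n$ levels above $w$. It is an atom of index $n+1$ at one child of $w$. If $n\geq1$, it is also an atom of index $n-1$ at the parent of $w$. Atoms at $w$ of the same type and index are conjugate under $G_w$.

By Lemma 3.4(b), for each $m$ we have:

> $(*)$ $P$ is generated by the restrictions of finitely many elements of $G_v$, the groups $R_w$ for the children $w$ of $v$, and atoms at $v$ of index at least $m$.

**Lemma 6.3.** *There is an $m_0\ge1$ such that atoms at $v$ of index at least $m_0$ are central in $P/R$.*

*Proof.* Apply $(*)$ with $m=0$. The finitely many elements of $G_v$ generate a group $H_0$, which is supported in the node $m_0$ levels above $v$ for some $m_0\geq1$. The other generators fix all children of $v$, so $H_0$ is transitive on the children.

Let $b$ be an atom of index at least $m_0$. It agrees on that larger node with some $e'\in G_v$. For $k\in H_0$ we have $[b,k]=[e',k]$, which belongs to $G$ and is supported in $U$. So $[b,k]\in R$.

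Given another atom $b'$, choose $k\in H_0$ such that $kbk^{-1}$ and $b'$ are supported in different children. Then they commute, so $[b,b']\in R$. ∎

We call these atoms **high**. Apply $(*)$ with $m=m_0$, and let $A\le P$ be generated by the resulting finite set. Let $R^+\trianglelefteq P$ be generated by $R$ and the high atoms, and let $R_w^+$ be its conjugate at a child $w$.

Each $R^+_w$ lies in $P$, because $m_0\ge1$. Moreover,

$$P=AR^+=A\cdot\bigoplus_wR_w^+ .$$

In particular $A$ has no fixed point in $U$, so the endpoints of $U$ are rational. By Proposition 2.5, the groups $A/(A\cap R)$ and $Q^+=P/R^+$ are tame.

**Lemma 6.4.** *It is decidable whether an element of $P$ belongs to $R$.*

*Proof.* Write $P/R=\tilde AZ$, where $\tilde A$ is the image of $A$ and $Z$ is the central subgroup generated by the high atoms. The class of a high atom depends only on its type and index. So there is an epimorphism $\theta\colon\mathbb Z[s]^{d}\to Z$, where $d$ is the number of types and $s^n$ corresponds to the index $m_0+n$.

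Represent $\theta(x)$ by a product of atoms supported in a single child $w$. Viewed at $w$, the same product represents $\theta(sx)$. Each of these two classes is trivial exactly when the product belongs to $G$. Thus $\theta(x)=1$ if and only if $\theta(sx)=1$. It follows that $Z$ embeds in a finitely generated $\mathbb Z[s^{\pm1}]$-module $Z^*$.

The group $Z\cap\tilde A$ is central in the tame group $\tilde A$, so it is finitely generated. It is recursive in $Z$, by (K3) applied to $Z^*\rtimes\mathbb Z$.

Given $p\in P$, we search for an expression $p\equiv b\,\theta(x)$ modulo $R$, with $b\in A$. If $\theta(x)\notin\tilde A$, then $p\notin R$. Otherwise we find an element of $A$ congruent to $p$, and use the word problem of $\tilde A$. ∎

### 6.4 Replacing Children by Labels

Call the nodes of the children of $v$ **holes**. Say that two holes are alike if some element of $G_v$ maps one onto the other and is regular on it. The generators of $A$ are regular on all but finitely many holes, so there are finitely many classes of alike holes.

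Choose $x_w\in G$ with $x_wv=w$ for one child in each class, and obtain the remaining $x_w$ by composing with regular maps. For $p\in P$ let

$$p_w=(x_{pw}^{-1}\,p\,x_w)|_U\in P.$$

Then $p_w=1$ whenever $p$ is regular on $U_w$.

Fix a rational point $y_0\in U$. Define $p^\flat\in\mathcal W(Q\times Q^+)$ as follows. It agrees with $p$ outside the holes and with $x_{pw}x_w^{-1}$ on $U_w$. In addition, it has the label $p_wR^+\in Q^+$ at the point $x_wy_0$.

The map $p\mapsto p^\flat$ is a homomorphism with kernel $\bigoplus_wR_w^+$. So its image $M$ is finitely generated, and the orbitals of $M$ are the components of $U$.

**Lemma 6.5.** *The group $M$ is admissible and $\rho(M)<\rho(G)$. Hence $M$ is recursive.*

*Proof.* The stabilizer in $M$ of a point in a hole fixes that hole pointwise, and its label group is $Q^+$ or trivial. Any other point of $U$ has its $G$-stabilizer inside $G_v$, so its label group is unchanged. The endpoints and the minimal set of an interval that defines a section of $M$ lie outside the holes, where $M$ and $P$ agree. So sections of $M$ are sections of $G$.

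Let $O\subset I_i$ be a component of $U$. Take a coding of $I_i$ with closed set $C$, and let $C_M$ be $C\cap O$ with the holes removed. It is closed and $M$-invariant, and it contains the endpoints of bumps of $M$ in $O$.

Let $u,u'\subset O$ be grid intervals that meet $C_M$ and are similar through some $h\in G$. Points of $C_M$ lie in a node of level $0$ but in none of lower level. Applying $h$ and $h^{-1}$ to such points gives $\lambda(h)\le0$ and $\lambda(h)\ge0$. So $h\in G_v$, and $u,u'$ are similar for $M$. We thus have a coding for $M$ with at most as many edges as that of $I_i$.

Suppose that the numbers of edges are equal. Then every class of $I_i$ is represented by some $u\subset O$ that meets $C_M$. Moreover, for each such $u$, every half that meets $C$ also meets $C_M$. By iteration, $C\cap u$ misses the holes.

Take $x\in C$. For large $n$ the points $t^{-n}x$ lie in nodes of arbitrarily low level, inside the relatively compact set $U$. So some grid interval in $I_i$ contains infinitely many of them. A similar interval $u\subset O$ then contains points of $C$ that lie in holes. This is a contradiction. ∎

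### 6.5 The Algorithm

We say that $g$ **respects** a vertex $w$ if $gO_w=O_{w'}$ and $gU_w=U_{w'}$ for some $w'$ of the same level. This is decidable by (K2), and it is necessary for $g\in G$.

For a point of $\mathcal S$ we can compute the lowest level of a node containing it, which may be $-\infty$. Indeed, $\mathcal S$ has finitely many orbits and levels change according to $\lambda$.

**Lemma 6.6.** *We can either reject $g$ or compute a finite set $\mathcal H\subset G$ with the following property. Every descending ray from $v$ contains a vertex $w$ such that $g$ does not respect $w$, or $g$ agrees on $U_w$ with an element of $\mathcal H$.*

*Proof.* Put $h_1,\dots,h_k$ in $\mathcal H$. Consider first a ray whose nodes eventually contain no singular point of any $h_i^{-1}g$. For a deep vertex $w$ on it, some $h_j^{-1}g$ is trivial on part of $O_w$, and hence on all of $O_w$. If $g$ respects $w$, then $h_j^{-1}g$ preserves $U_w$ and is regular there, so it is trivial on $U_w$.

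Each remaining ray consists of the nodes containing some singular point $y$ of some $h_i^{-1}g$. Write $y=b\beta$, where $b\in G$ and $\beta$ is a singular point of a generator. The intersection $\Phi$ of the nodes containing $\beta$ is a compact block. Choose $j$ with $h_jy=gy$, and apply Lemma 4.3 to

$$f=b^{-1}h_j^{-1}gb,\qquad\chi=\lambda,\qquad n=-\lambda(h_j).$$

If $g\in G$, we obtain $k$ such that $k^{-1}f$ is trivial on $\Phi$ and lies in $K$. It then preserves all the nodes containing $\Phi$, whose endpoints accumulate on those of $\Phi$ from outside. So it is trivial near $\Phi$.

We therefore reject $g$ unless we obtain $k$ such that $k^{-1}f$ fixes $\beta$ and is regular on $\Phi$. We add $h=h_jbkb^{-1}\in K$ to $\mathcal H$. For a deep vertex $w$ on the ray, $h^{-1}g$ is regular on $U_w$. If $g$ respects $w$, then $gU_w$ and $hU_w$ are nodes of the same level that contain $gy$. So they are equal, and $g$ agrees with $h$ on $U_w$. ∎

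**Proposition 6.7.** *If $B$ is simplicial, then $G$ is recursive.*

*Proof.* We describe a recursive procedure that, at a vertex $w$, either rejects $g$ or finds an element of $K$ that agrees with $g$ on $U_w$.

1. Reject $g$ if it does not respect $w$. If it agrees on $U_w$ with an element of $\mathcal H$, return that element.
2. Choose $x,x'\in G$ with $xU=U_w$ and $x'U=gU_w$, where $xv=w$. Let $q=(x'^{-1}gx)|_U$.
3. List the finitely many holes $U_c$ that contain a singular point of $q$. Run the procedure at the corresponding children $xc$ of $w$. This gives the elements $q_c\in P$, and we find their classes in $Q^+$ by search.
4. Form $q^\flat$ by modifying $q$ on the listed holes as in Section 6.4. Reject $g$ unless $q^\flat\in M$, which is decidable by Lemma 6.5.

If $g\in G$, then $q\in P$, so $g$ is not rejected.

Conversely, suppose that $q^\flat=p^\flat$ with $p\in P$. Then $q$ and $p$ agree outside the holes. On a listed hole, $q_c$ and $p_c$ are congruent modulo $R^+$. On any other hole, $q$ equals $x_{pc}x_c^{-1}$ and $p_c\in R^+$. Thus $p^{-1}q\in\bigoplus_cR_c^+\le P$. So $q\in P$, and a search finds the required element of $K$.

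The tree of calls is finitely branching, and by Lemma 6.6 it has no infinite branch. So the procedure terminates. Run at $v$, it either rejects $g$ or shows that $g\in P$. In the latter case, Lemma 6.4 decides whether $g\in R$. ∎

Propositions 4.2, 5.2 and 6.7 complete the induction. This proves Theorem 1.4, and hence the Main Theorem.

## 7. Consequences and Questions

*Proof of the Corollary.* (1) Suppose that $B$ is a dendritic section, so that $B_c$ is minimal. Given $x\in B_c$ and a point $z$, choose $x'\in B_c$ that displaces $\operatorname{supp}(x)\cup\{z\}$. Then $[x,x'](z)=x(z)$. So $S=B_c'$ is minimal too. By Lemma 2.1, each non-trivial normal subgroup of $S$ contains $S'$, and $S'=S$ by Lemma 2.2. Hence $S$ is an infinite simple subquotient of $H$.

(2) Each section of the subdirect product is a section of one of its factors. Solvable groups have no sections, by Lemma 2.2, and the sections of $F_{[a,b]}$ are locally moving. ∎

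The hypothesis of the Main Theorem was used only in Section 4.3, to divide proximal classes into two cases. Thus the general problem now rests on the following question.

**Question 7.1.** Does the inductive step hold for a class whose top group is dendritic?

**Question 7.2.** Can the finite data used by our algorithm be computed from a generating set of $H$?
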